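\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\cone{\mathcal C}
\def\lang{\mathcal L}
\def\pp{\mathfrak P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\mathbf e}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\loss}{loss}

\begin{document}

\title[Joint spectral radius, odometers, generic finiteness]
{Joint spectral radius, odometers, and the generic finiteness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tuple of real $d\times d$ matrices has the finiteness property if its joint spectral radius is realised by a periodic product. This property can fail, classically because the optimal products are Sturmian, but Maesumi has conjectured that it fails only on a set of zero Lebesgue measure.

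We study the conjecture for tuples with a strictly invariant cone, such as tuples of positive matrices, in any dimension and with any number of matrices. We prove that for almost every such tuple, a minimal subshift of optimal products whose complexity is at most quasi-polynomial is either periodic or factors onto an infinite odometer. This is a partial result towards the conjecture, not a proof of it. The argument combines a counting method from parametric optimization with Kotani's theorem on Schr\"odinger operators, and needs no hypothesis on the lower Lyapunov exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and setting}

Fix integers $d,m\ge2$. Given a tuple $\A=(A_1,\ldots,A_m)\in M_d(\R)^m$ and a word $w=w_1\cdots w_n$ in the letters $1,\ldots,m$, write $|w|=n$ and $A(w)=A_{w_n}\cdots A_{w_1}$. The \emph{joint spectral radius} of Rota \& Strang \cite{rs} is
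$$
r(\A)=\lim_{n\to\infty}\ \max_{|w|=n}\|A(w)\|^{1/n}.
$$
The spectral radius of $A(w)$ never exceeds $r(\A)^{|w|}$. If equality holds for some non-empty word then $\A$ has the \emph{finiteness property}.

Lagarias \& Wang \cite{lw} conjectured that this is always so. Bousch \& Mairesse \cite{bm} showed that it is not, and further counterexamples appear in \cite{btv,hmst,koz}. Jenkinson \& Pollicott \cite{jp} found an open set of pairs $(A_0,A_1)$ of positive $2\times2$ matrices such that $(A_0,tA_1)$ is a counterexample for uncountably many $t$. In their families the optimal products are Sturmian, and the counterexamples occupy a nowhere dense set of parameters. As they recall, Maesumi \cite{mae} has conjectured that counterexamples are always rare, in the sense that they form a Lebesgue null subset of $M_d(\R)^m$.

The problem is one of ergodic optimization. Let $\sigma$ be the shift on $\Omega=\{1,\ldots,m\}^\Z$. A $\sigma$-invariant probability measure $\mu$ is \emph{maximizing} for $\A$ if its Lyapunov exponent
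$$
\chi(\mu)=\lim_{n\to\infty}\frac1n\int\log\|A(x_0\cdots x_{n-1})\|\,d\mu(x)
$$
equals $\log r(\A)$. By a \emph{maximizing subshift} we mean a \emph{minimal} subshift of $\Omega$ carrying a maximizing measure. For the tuples considered here such subshifts exist, and the finiteness property says that one of them is a periodic orbit (Proposition \ref{transfer}).

In this language the conjecture asks which infinite subshifts can be maximizing on a substantial set of tuples. There are uncountably many candidates, so it is not enough to treat them one at a time. Nor is there, in general, an order structure like the one used in \cite{bm,jp} to identify the maximizing subshift. We give a method which treats all subshifts of low complexity at once, and shows that typically they can be maximizing only if they have periodic factors of unbounded period.

\subsection{Statement of results}

\begin{defn}
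A \emph{cone} is a closed convex cone $\cone\subset\R^d$ with non-empty interior which contains no line. It is \emph{strictly invariant} for $\A$ if each $A_j$ maps $\cone\setminus\{0\}$ into the interior of $\cone$. Let $\pp\subset M_d(\R)^m$ be the open set of tuples which have a strictly invariant cone.
\end{defn}

The set $\pp$ contains all tuples of positive matrices, and for $d=m=2$ it contains the open set of \cite{jp}.

\begin{defn}
For a subshift $K$, let $\lang_n(K)$ be the set of words of length $n$ occurring in $K$, and let $p_K(n)=\#\lang_n(K)$. We say that $K$ has \emph{quasi-polynomial complexity} if for some integer $b\ge2$,
\begin{equation}\label{qp}
p_K(n)\le\Lambda(n):=\exp\big((\log n)^b\big)\quad\text{for all large }n.
\end{equation}
An \emph{infinite odometer} is the map $x\mapsto x+1$ on $\varprojlim\Z/q_n\Z$, where $q_n\mid q_{n+1}$ and $q_n\to\infty$.
\end{defn}

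Our main result is the following.

\begin{theorem}\label{main}
Let $d,m\ge2$. For Lebesgue almost every $\A\in\pp$, each maximizing subshift of quasi-polynomial complexity is either a periodic orbit, or has an infinite odometer as a topological factor.
\end{theorem}

\begin{cor}\label{maincor}
The tuples in $\pp$ which have an infinite maximizing subshift of quasi-polynomial complexity, with only finitely many roots of unity among its continuous eigenvalues, form a Lebesgue null set.
\end{cor}

A single null set therefore accounts for all Sturmian subshifts, all codings of minimal toral translations by polyhedral partitions, all weakly mixing minimal subshifts of polynomial complexity, and all images of these under substitutions of constant length.

\begin{remark}
Theorem \ref{main} falls short of Maesumi's conjecture. It leaves open two possibilities for a positive measure set of counterexamples in $\pp$: maximizing subshifts with an infinite odometer factor, and maximizing subshifts of larger complexity. It says nothing about tuples outside $\pp$.
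\end{remark}

A more precise version concerns one-parameter families.

\begin{notation}
Let $\e=\e_1,\e_2,\ldots,\e_d$ be the standard basis of $\R^d$, and let $J=\e\,\e^{T}$. A cone is \emph{standard} if it has $\e$ in its interior, and each of its non-zero vectors has positive first coordinate. For $\B=(B_1,\ldots,B_m)\in M_d(\R)^m$ put
$$
A_j(t)=J+tB_j,\qquad \A(t)=(A_1(t),\ldots,A_m(t)).
$$
Let $I(\B)$ be the set of $t>0$ for which $\A(t)$ has a strictly invariant standard cone. By convexity, such a cone for $\A(\tau)$ also serves for all $t\in[0,\tau]$, so $I(\B)$ is an open interval with left endpoint $0$.
\end{notation}

\begin{defn}
Let $D=md^2$. We call $\B\in M_d(\R)^m=\R^D$ \emph{Diophantine} if for all large $n$ we have $|P(\B)|\ge\exp(-n^{D+3})$ whenever $P$ is a non-zero integer polynomial of degree at most $n$ whose coefficients have modulus at most $e^n$.
\end{defn}

Almost every $\B$ is Diophantine (Lemma \ref{dioph}).

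\begin{theorem}\label{rays}
If $\B$ is Diophantine then there is a set $Z\subset I(\B)$ of Hausdorff dimension zero with the following property. Let $t\in I(\B)\setminus Z$, and let $K$ be a maximizing subshift for $\A(t)$ of quasi-polynomial complexity. Then:
\begin{itemize}
\item[(a)] for each word $u$ with $1\le|u|\le d$ there is a rational number $\rho$ such that the number of occurrences of $u$ in a word $w$ of $K$ is $\rho|w|+O(1)$;
\item[(b)] $K$ is a periodic orbit, or factors onto an infinite odometer.
\end{itemize}
\end{theorem}

Part (a) disposes of some subshifts which do have an odometer factor. The Thue--Morse subshift is one example, since it is unbalanced on words of length two \cite{bc}.

\subsection{Relation with previous results}

For the Sturmian families of \cite{bm,jp,ms} the parameter dependence is a devil's staircase, and Morris \& Sidorov \cite{ms} showed for their families that the irrational parameters have Hausdorff dimension zero. Theorem \ref{rays} is a counterpart of this along rays in any dimension, with no prior knowledge of the maximizing subshifts. Polynomial complexity of arbitrarily high degree does occur, by work of Hare, Morris \& Sidorov \cite{hms}. In dimension two, Bochi \& Rams \cite{br} proved that maximizing measures have zero entropy under domination and non-overlapping hypotheses, while Bochi \& Laskawiec \cite{bl} showed that optimal products need not be generically unique. A counterexample among binary matrices has recently been found by Li (we know of it through \cite{sun}); this concerns exceptional tuples rather than typical ones.

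For Birkhoff averages, Contreras \cite{con} proved that periodic optimization is generic among Lipschitz functions. That proof perturbs the function near a chosen periodic orbit, which cannot be done with the $md^2$ parameters available here.

Several of our tools are borrowed. The passage from matrices to an induced function follows \cite{bm,jp}, and the transfer function of \S\ref{inducedsec} is a version of those of Barabanov \cite{bar} and Bousch \cite{bou}. Approximation by cycles in word graphs is as in Bressaud \& Quas \cite{bq}. The halving argument of \S\ref{countsec} is Gusfield's \cite{gus}, adapted to polynomial weights. In \S\ref{schrodsec} we follow the familiar route from Kotani's theorem \cite{kot} to zero-measure spectrum by way of uniform growth of transfer matrices (cf.~\cite{dl}), and then use a form of gap labelling.

\subsection{Organisation of article}

Section \ref{prelimsec} collects facts about word graphs and about small values of functions. Section \ref{inducedsec} introduces the induced function, and uses its Taylor coefficients at $t=0$ to define \emph{flat} subshifts. Section \ref{countsec} shows that few paths are ever optimal as $t$ varies, and Section \ref{flatsec} deduces that maximizing subshifts are flat for most $t$. Section \ref{schrodsec} proves that an infinite flat subshift has an infinite odometer factor. The theorems are deduced in Section \ref{finalsec}.

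\section{Preliminaries}\label{prelimsec}

Throughout, $C$ and $c$ denote positive constants which may change from line to line. They never depend on the words or paths under consideration, or on their lengths.

\subsection{Word graphs}\label{graphs}

For $N\ge2$, regard a word $w_1\cdots w_N$ as an edge from the vertex $w_1\cdots w_{N-1}$ to the vertex $w_2\cdots w_N$. An edge is determined by its two endpoints. Paths are directed and non-empty, and $|\pi|$ denotes the number of edges of the path $\pi$.

If $K$ is a minimal subshift, its \emph{Rauzy graph} $G_N(K)$ has edge set $\lang_N(K)$, and is strongly connected. A closed path $\gamma$ in $G_N(K)$ spells a sequence of period $|\gamma|$, all of whose subwords of length $N$ occur in $K$. We write $\mu_\gamma$ for the corresponding periodic orbit measure. The edges of any closed path can be partitioned into simple cycles, and these have length at most $p_K(N)$. Similarly, the distribution on $\lang_N(K)$ of an invariant measure on $K$ is a convex combination of the distributions of the $\mu_\gamma$ with $\gamma$ simple.

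Let $Q_N$ be the greatest common divisor of the lengths of the simple cycles in $G_N(K)$.

\begin{lemma}\label{odometer}
Either $Q_N$ is eventually constant, or $K$ factors onto an infinite odometer.
\end{lemma}
\begin{proof}
A closed path in $G_{N+1}(K)$ projects to one of equal length in $G_N(K)$, so $Q_N\mid Q_{N+1}$. The cyclic classes of $G_N(K)$ define a factor map from $K$ onto the rotation of $\Z/Q_N\Z$. Normalise all these maps to vanish at one point of $K$. By minimality they are then compatible, and so define a factor map onto $\varprojlim\Z/Q_N\Z$.
\end{proof}

\subsection{Small values of functions}

\begin{lemma}\label{dioph}
Lebesgue almost every $\B\in\R^D$ is Diophantine.
\end{lemma}
\begin{proof}
Let $0<\epsilon\le1$. A monic polynomial in one variable, of degree at most $n$, has modulus less than $\epsilon$ only within distance $\epsilon^{1/n}$ of a root. This happens on a set of measure at most $2n\epsilon^{1/n}$. Now let $P$ be a non-zero integer polynomial in $i$ variables, with leading coefficient $P_0$ in the last variable. If $|P|<\epsilon^i$ then either $|P_0|<\epsilon^{i-1}$ or $|P/P_0|<\epsilon$. Non-zero integers have modulus at least $1$, so by induction on $i$, if $\deg P\le n$ then
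$$
\mathrm{Leb}\{\B\in[-R,R]^D:|P(\B)|<\epsilon^D\}\le 2nD(2R)^{D-1}\epsilon^{1/n}.
$$
Take $\epsilon^D=\exp(-n^{D+3})$. Only $\exp(O(n^{D+1}))$ polynomials are involved for each $n$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{cartan}
Let $U\subset\mathbb C$ be the open $\rho$-neighbourhood of $[0,\tau]$. There is a constant $C_0$ with the following property. Suppose that $h$ is holomorphic on $U$ with $|h|\le1$, and that for some $1\le k\le s$ the coefficient of $t^k$ in its Taylor series at $0$ has modulus at least $e^{-s}$. Then for $0<\epsilon<1$, the set $\{t\in[0,\tau]:|h(t)|\le\epsilon\}$ is covered by at most $C_0s$ intervals of length $C_0\epsilon^{1/(C_0s)}$.
\end{lemma}
\begin{proof}
By Cauchy's inequality, $|h(t_0)|\ge e^{-Cs}$ for some $t_0$ with $|t_0|=\rho/4$. Let $U'$ be the $\rho/2$-neighbourhood of $[0,\tau]$, and let $z_1,\ldots,z_n$ be the zeros of $h$ in $U'$, with multiplicity. Let $\psi_i$ map $U$ conformally onto the unit disc with $\psi_i(z_i)=0$. Then
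$$
c|t-z_i|\le|\psi_i(t)|\le1-c\quad\text{for }t\in U'.
$$
The function $g=h/\prod_i\psi_i$ has modulus at most $1$ on $U$. Evaluating at $t_0$ gives $n\le Cs$ and $|g(t_0)|\ge e^{-Cs}$. Harnack's inequality for $-\log|g|$ on $U'$ then gives $|g|\ge e^{-Cs}$ on $[0,\tau]$. Hence on this interval
$$
|h(t)|\ge\big(c\min\{1,|t-z_1|,\ldots,|t-z_n|\}\big)^{Cs},
$$
and the result follows.
\end{proof}

\section{The induced function}\label{inducedsec}

\subsection{The induced maps}

Fix $\B$ and $\tau\in I(\B)$, and let $\cone$ be a standard cone which is strictly invariant for $\A(t)$ for all $t\in[0,\tau]$. The section $\Delta=\{v\in\cone:v_1=1\}$ is compact and convex, with $\e$ in its relative interior. We often suppress $t$ in what follows.

\begin{defn}
The \emph{induced maps} $T_j:\Delta\to\Delta$ are given by $T_jv=A_jv/(A_jv)_1$. For a word $w=w_1\cdots w_n$ put $T_w=T_{w_n}\circ\cdots\circ T_{w_1}$, and
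$$
F_w(t)=\log\big(A_{w_n}T_{w_1\cdots w_{n-1}}\e\big)_1.
$$
\end{defn}

These functions telescope:
\begin{equation}\label{telescope}
\sum_{i=1}^nF_{w_1\cdots w_i}(t)=\log A(w)_{11}.
\end{equation}
All the $T_j$, for $t\in[0,\tau]$, map $\Delta$ into one compact subset of its relative interior. By Birkhoff's theorem \cite{bir} they are uniform contractions of Hilbert's metric, so there is $\theta\in(0,1)$ with
\begin{equation}\label{contract}
\Lip(T_w|_\Delta)\le C\theta^{|w|}\quad\text{for all }w\text{ and all }t\in[0,\tau].
\end{equation}

\begin{lemma}\label{holo}
There is a complex neighbourhood $U$ of $[0,\tau]$ to which all the $F_w$ extend as uniformly bounded holomorphic functions. Consequently, after increasing $\theta<1$, for every $w$ and $N$ there is a real polynomial of degree at most $N$ which is within $C\theta^N$ of $F_w$ on $[0,\tau]$.
\end{lemma}
\begin{proof}
Choose $k$ with $C\theta^k\le1/4$ in (\ref{contract}). Let $\Delta_\epsilon$ be the $\epsilon$-neighbourhood of $\Delta$ in $\{v\in\mathbb C^d:v_1=1\}$. If $\epsilon$ is small, $v\in\Delta_\epsilon$, and $t$ is within $\epsilon$ of $[0,\tau]$, then by continuity the following hold. For $|w|\le k$, the map $T_w$ is holomorphic, and $(A_jT_wv)_1$ lies in a fixed compact subset of the right half-plane. For $|w|=k$, the derivative of $T_w$ in $v$ has norm at most $1/2$.

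Now choose $U$ so thin that also $T_w\Delta\subset\Delta_{\epsilon/2}$ for $|w|=k$ and $t\in U$. These $T_w$ then map $\Delta_\epsilon$ into itself. Cutting an arbitrary word into blocks of length $k$ gives the first assertion. The second is Bernstein's theorem on polynomial approximation of holomorphic functions.
\end{proof}

\subsection{The joint spectral radius and a transfer function}

For $x\in\Omega$ define
$$
v(x)=\lim_{n\to\infty}T_{x_{-n}\cdots x_{-1}}\e,\qquad f(x)=\log(A_{x_0}v(x))_1.
$$
The \emph{induced function} $f$ is continuous, and $|f(x)-F_{x_{-n}\cdots x_0}|\le C\theta^n$. If $\pi$ is a path whose edges are words of length $N$, let $\bar F_\pi(t)$ be the average of $F_w(t)$ over its edges $w$.

\begin{prop}\label{transfer}
Fix $t\in[0,\tau]$, and write $r=r(\A(t))$.
\begin{itemize}
\item[(a)] $\A(t)$ has a maximizing subshift. It has the finiteness property if and only if some maximizing subshift is a periodic orbit.
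\item[(b)] There is a real function $\phi$ on words such that, for a path $\pi$ from $u$ to $u'$ whose edges have length $N$, the quantity
$$
\loss(\pi)=\log r+\frac{\phi(u)-\phi(u')}{|\pi|}-\bar F_\pi(t)
$$
is at least $-C\theta^N$. If $\pi$ lies in $G_N(K)$ for a maximizing subshift $K$, then also $\loss(\pi)\le C\theta^N$.
\end{itemize}
\end{prop}
\begin{proof}
Write $\preceq$ for the order defined by $\cone$. Strict invariance gives $c\,\e\preceq A_jv\preceq c^{-1}\e$ for $v\in\Delta$. It follows that $(A(w)v)_1$, for $v\in\Delta$, is comparable to $A(w)_{11}$ up to uniform constants. The same is then true of $\|A(w)\|$, since $\Delta$ is bounded and spans $\R^d$. It is true also of the spectral radius of $A(w)$, since $A(w)\e=A(w)_{11}T_w\e\succeq cA(w)_{11}\e$.

In particular $A(w)_{11}\le Cr^{|w|}$, and by (\ref{telescope}) we have $\chi(\mu)=\int f\,d\mu$. Periodic measures built from words of nearly maximal norm have exponents tending to $\log r$, and any weak-$*$ limit of them is maximizing.

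For $v\in\Delta$ define
$$
\Phi(v)=\sup_w\big(\log(A(w)v)_1-|w|\log r\big),
$$
allowing the empty word. This is finite. It is Lipschitz, since the affine functions $v\mapsto(A(w)v)_1/A(w)_{11}$ are uniformly bounded above and away from zero on $\Delta$. From the definition,
$$
\log(A_jv)_1+\Phi(T_jv)\le\log r+\Phi(v).
$$
Hence the continuous function
$$
\delta(x)=\log r+\Phi(v(x))-\Phi(v(\sigma x))-f(x)
$$
is non-negative, and $\int\delta\,d\mu=\log r-\chi(\mu)$. So a measure is maximizing if and only if $\delta$ vanishes on its support. Any minimal subset of such a support is therefore a maximizing subshift. The second claim in (a) holds because the periodic measure of $w$ has exponent $1/|w|$ times the logarithm of the spectral radius of $A(w)$.

For (b) put $\phi(u)=\Phi(T_u\e)$. By (\ref{contract}), the loss of a single edge $x_{-N+1}\cdots x_0$ is $\delta(x)+O(\theta^N)$. The loss of a path is the average of the losses of its edges, and $\delta$ vanishes on every maximizing subshift.
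\end{proof}

\subsection{Taylor coefficients and flat subshifts}

We now treat the entries of $\B$ as indeterminates, and write
$$
tF_w'(t)=\sum_{k\ge1}g_k(w)\,t^k.
$$

\begin{lemma}\label{taylor}
Each $g_k(w)$ is a homogeneous polynomial of degree $k$ in the entries of $\B$, whose coefficients are integers of modulus at most $k(8d)^k$. If $|w|\ge k$ then $g_k(w)$ depends only on the last $k$ letters of $w$.
\end{lemma}
\begin{proof}
The vectors $v^{(i)}=T_{w_1\cdots w_i}\e$ satisfy $v^{(0)}=\e$, and
$$
v^{(i)}=\frac{\e+tB_{w_i}v^{(i-1)}}{1+t(B_{w_i}v^{(i-1)})_1},\qquad
F_w=\log\big(1+t(B_{w_n}v^{(n-1)})_1\big).
$$
Homogeneity and integrality follow by induction. Also $v^{(i)}$ modulo $t^{j+1}$ is determined by $w_i$ together with $v^{(i-1)}$ modulo $t^j$, which gives the last assertion. Finally, suppose the entries of $\B$ are complex numbers of modulus at most $1$, and $|t|\le1/(8d)$. Then inductively $\|v^{(i)}\|_1\le2$, so $|F_w|\le1$, and Cauchy's inequalities give the bound.
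\end{proof}

For a path $\pi$ whose edges have length $N\ge k$, let $\bar g_k(\pi)$ be the average of the polynomials $g_k(w)$ over its edges.

\begin{defn}
A minimal subshift $K$ is \emph{flat} if for every positive integer $a$ the following holds for all large $N$: for each $1\le k\le(\log N)^a$, the polynomial $\bar g_k(\gamma)$ is the same for all closed paths $\gamma$ in $G_N(K)$.
\end{defn}

Flatness is a property of $K$ and $d$ alone. Since it consists of polynomial identities, we may later evaluate it at tuples $\B$ unrelated to the one we started from.

\section{Counting optimal paths}\label{countsec}

Keep $\B$ and $\tau$ fixed, and fix the exponent $b$ in (\ref{qp}). We first build one small graph containing the Rauzy graphs of all the relevant subshifts.

\begin{notation}
For large $N$ put
\begin{equation}\label{ell}
L=\lfloor\Lambda(N)\rfloor,\qquad \ell=\ell(N)=\big\lfloor\exp\big((\tfrac12\log N)^{1/b}\big)\big\rfloor.
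\end{equation}
Then $\Lambda(\ell)\le\sqrt N$ and $\ell=N^{o(1)}$, but $\ell$ grows faster than every power of $\log N$. Let $\mathcal G_N$ be the graph whose edges are the words of length $N$ having at most $\sqrt N$ distinct subwords of length $\ell$. Let $V$ be the number of endpoints of these edges.
\end{notation}

If $K$ satisfies (\ref{qp}) then $G_N(K)\subset\mathcal G_N$ for all large $N$. An edge of $\mathcal G_N$ can be specified by a list of $\lfloor\sqrt N\rfloor$ words of length $\ell$, a choice from this list for each of $\lfloor N/\ell\rfloor$ consecutive blocks, and fewer than $\ell$ remaining letters. Hence for large $N$,
\begin{equation}\label{vbound}
V\le2\,m^{\ell\sqrt N}N^{N/(2\ell)}m^\ell\le\exp(N\log N/\ell).
\end{equation}

The paths we need have length up to $L$, which is much larger than $N$, and there are too many of them to consider individually. However, few of them are ever optimal.

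\begin{prop}\label{count}
For large $N$ there is a set $\mathcal P_N$ of paths in $\mathcal G_N$, with
$$
\log\#\mathcal P_N\le CN(\log N)^{b+1}/\ell,
$$
which has the following property. For every $t\in[0,\tau]$, and every path $\pi$ in $\mathcal G_N$ with $|\pi|\le L$, there is $\pi^*\in\mathcal P_N$ with the same endpoints and length as $\pi$ such that
$$
\bar F_{\pi^*}(t)\ge\bar F_\pi(t)-C\theta^N.
$$
\end{prop}
\begin{proof}
Give each edge $w$ as its weight a polynomial of degree at most $N$ approximating $F_w$, as in Lemma \ref{holo}. The weight of a path is the sum of the weights of its edges, so is again a polynomial of degree at most $N$. For vertices $u,u'$ joined by a path of length $n$, let $W_{u,u',n}(t)$ be the largest weight of such a path.

Suppose $[0,\tau]$ is divided into $S_j$ closed intervals, on each of which every $W_{u,u',n}$ with $n\le2^j$ is the weight of a single path. We may take $S_0=1$. If $2^j<L$ and $2^j<n\le2^{j+1}$, then
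$$
W_{u,u',n}=\max_y\big(W_{u,y,2^j}+W_{y,u',n-2^j}\big).
$$
On each of the $S_j$ intervals this is a maximum of at most $V$ polynomials. Subdivide at the zeros of those pairwise differences which are not identically zero. This uses at most $V^2N$ points for each of at most $V^2L$ triples $(u,u',n)$, and on each resulting interval one polynomial is maximal throughout. So we may take $S_{j+1}\le2V^4LN\,S_j$.

Stop at $j=\lceil\log_2L\rceil$. Let $\mathcal P_N$ contain one optimal path for each final interval and each triple with $n\le L$. Then
$$
\#\mathcal P_N\le V^2L\,(2V^4LN)^{\lceil\log_2L\rceil}.
$$
The stated bound follows from (\ref{vbound}) and $\log L\le(\log N)^b$. The inequality for $\bar F_{\pi^*}$ follows from the accuracy of the approximating polynomials.
\end{proof}

\section{Maximizing subshifts are flat}\label{flatsec}

\begin{theorem}\label{flat}
If $\B$ is Diophantine then there is a set $Z\subset I(\B)$ of Hausdorff dimension zero such that, for $t\in I(\B)\setminus Z$, every maximizing subshift for $\A(t)$ of quasi-polynomial complexity is flat.
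\end{theorem}
\begin{proof}
A countable union of sets of dimension zero has dimension zero. So we may fix $\tau\in I(\B)$, the exponent $b$ in (\ref{qp}), and the exponent $a$ in the definition of flatness. We may assume $a\ge b$. For paths in $\mathcal G_N$, write $\pi\equiv\pi'$ if $\bar g_k(\pi)=\bar g_k(\pi')$ as polynomials for all $k\le(\log N)^a$.

We first define the exceptional set. Let $\mathcal P_N^+$ consist of the paths in $\mathcal P_N$, together with their extensions by one final edge of $\mathcal G_N$, keeping only paths of length at most $L$. Put
$$
Z_N=\big\{t\in[0,\tau]:|\bar F_\pi(t)-\bar F_{\pi'}(t)|\le\theta^{N/2}\text{ for some }\pi\not\equiv\pi'\text{ in }\mathcal P_N^+\big\}.
$$
If $\pi\not\equiv\pi'$ then for some $k\le(\log N)^a$,
$$
P=|\pi|\,|\pi'|\,\big(\bar g_k(\pi)-\bar g_k(\pi')\big)
$$
is a non-zero integer polynomial of degree $k$. By Lemma \ref{taylor} its coefficients have modulus at most $2L^2k(8d)^k$. For large $N$ this is at most $e^n$, where $n=\lceil(\log N)^{a+1}\rceil$. Hence $|P(\B)|\ge\exp(-n^{D+3})$.

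The coefficient of $t^k$ in $\bar F_\pi-\bar F_{\pi'}$ is $P(\B)/(k|\pi||\pi'|)$. By Lemma \ref{holo}, a fixed multiple of $\bar F_\pi-\bar F_{\pi'}$ therefore satisfies the hypotheses of Lemma \ref{cartan} with $s=n^{D+4}$. Taking the union over all pairs of paths, and using Proposition \ref{count}, we cover $Z_N$ by at most
$$
\exp\big(CN(\log N)^{b+1}/\ell\big)\quad\text{intervals of length}\quad\exp(-cN/s).
$$
Now $s$ is bounded by a power of $\log N$, while $\ell$ grows faster than any such power. So for every $\alpha>0$, the sum of the $\alpha$th powers of the lengths of all these intervals, over all large $N$, is finite. Thus $\limsup_NZ_N$ has Hausdorff dimension zero.

Now let $t\in(0,\tau]$ lie outside $\limsup_NZ_N$, and let $K$ be a maximizing subshift for $\A(t)$ satisfying (\ref{qp}). Take $N$ large, so that $t\notin Z_N$, $G_N(K)\subset\mathcal G_N$, and $p_K(N)\le L$. For each path $\pi$ in $G_N(K)$ with $|\pi|\le L$, choose $\pi^*$ as in Proposition \ref{count}. Then by Proposition \ref{transfer}(b),
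\begin{equation}\label{smallloss}
|\loss(\pi)|\le C\theta^N\quad\text{and}\quad|\loss(\pi^*)|\le C\theta^N.
\end{equation}

We claim that $\pi\equiv\pi^*$, and argue by induction on $|\pi|$. If $|\pi|=1$ then $\pi^*=\pi$. Otherwise write $\pi=\pi_1z$, where $z$ is the last edge. The inductive hypothesis gives $\pi\equiv\pi_1^*z$. The loss of $\pi_1^*z$ is a weighted average of the losses of $\pi_1^*$ and $z$, so has modulus at most $C\theta^N$ by (\ref{smallloss}). The paths $\pi_1^*z$ and $\pi^*$ both lie in $\mathcal P_N^+$, and have the same endpoints and length. Hence
$$
|\bar F_{\pi_1^*z}(t)-\bar F_{\pi^*}(t)|\le2C\theta^N\le\theta^{N/2}.
$$
Since $t\notin Z_N$ we get $\pi_1^*z\equiv\pi^*$, which proves the claim.

Finally let $\gamma_1,\gamma_2$ be simple cycles in $G_N(K)$; their lengths are at most $L$. The paths $\gamma_i^*$ are closed, so (\ref{smallloss}) says that both numbers $\bar F_{\gamma_i^*}(t)$ are within $C\theta^N$ of $\log r(\A(t))$. As $t\notin Z_N$, we conclude that
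$$
\gamma_1\equiv\gamma_1^*\equiv\gamma_2^*\equiv\gamma_2.
$$
Every closed path decomposes into simple cycles, so all closed paths in $G_N(K)$ are equivalent, as required.
\end{proof}

\section{Flat subshifts and Schr\"odinger operators}\label{schrodsec}

The aim of this section is the following.

\begin{theorem}\label{flatodometer}
An infinite flat minimal subshift of quasi-polynomial complexity factors onto an infinite odometer.
\end{theorem}

\subsection{Spectral preliminaries}

For $y\in\Omega$, let $H_y$ be the operator on square-summable sequences given by
$$
(H_y\psi)_i=\psi_{i+1}+\psi_{i-1}+y_i\psi_i.
$$
For a word $w$ of length $n$, let $H_w$ be the analogous $n\times n$ tridiagonal matrix, and let $\nu_w$ be the probability measure equidistributed on its eigenvalues. All these spectra lie in $[-1,m+2]$. The \emph{transfer matrix}
$$
M_E(w)=\begin{pmatrix}E-w_n&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-w_1&-1\\1&0\end{pmatrix}
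$$
has top left entry $\det(E-H_w)$. We use three known facts, for which \cite{df} is a general reference.

\begin{itemize}
\item[(S1)] If $\mu$ is ergodic then for $\mu$-almost every $y$, the measures $\nu_{y_1\cdots y_n}$ converge weakly to the \emph{density of states} $\nu_\mu$. This is a non-atomic measure supported in the spectrum of $H_y$. If $y$ has period $q$, and $E$ is outside this spectrum, then $q\,\nu_\mu(-\infty,E]\in\Z$.
\item[(S2)] (Kotani \cite{kot}, with the Thouless formula.) If $\mu$ is an ergodic measure on $\Omega$ not carried by a periodic orbit, then $\int\log|E-s|\,d\nu_\mu(s)>0$ for Lebesgue almost every $E\in\R$.
\item[(S3)] (Johnson \cite{joh}; see \cite{zha} for this form.) If $K$ is minimal then the $H_y$, $y\in K$, have a common spectrum $\Sigma$. If for some $c>0$ we have $\|M_E(w)\|\ge e^{cn}$ for all large $n$ and all $w\in\lang_n(K)$, then $E\notin\Sigma$.
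\end{itemize}

For the rest of the section, $K$ is an infinite flat minimal subshift satisfying (\ref{qp}), and $\mu$ is an ergodic measure on $K$. We write $\nu=\nu_\mu$, and $\nu_\gamma=\nu_{\mu_\gamma}$ for a closed path $\gamma$.

\begin{lemma}\label{moments}
For every positive integer $a$ and all large $N$, if $\gamma$ is a closed path in $G_N(K)$ then $\nu_\gamma$ and $\nu$ have the same moments of orders up to $(\log N)^a$.
\end{lemma}
\begin{proof}
Evaluate the polynomials $g_k$ at the tuple
$$
B_j=\begin{pmatrix}-j&-1\\1&0\end{pmatrix}\oplus0_{d-2}.
$$
Then $J+tB_j=tM_{1/t}(j)\oplus0_{d-2}$, so $A(w)_{11}=\det(I-tH_w)$. The identity (\ref{telescope}) holds as an identity of power series, and gives
$$
\sum_{i=1}^{n}g_k(w_1\cdots w_i)=-\operatorname{tr}H_w^k.
$$
Divide by $n$ and use the ergodic theorem. For any ergodic measure $\mu'$, the $k$th moment of $\nu_{\mu'}$ is then $-\int g_k(x_1\cdots x_k)\,d\mu'$. For $\mu'=\mu_\gamma$ this equals $-\bar g_k(\gamma)$. For $\mu'=\mu$ it is a convex combination of such numbers, by \S\ref{graphs}. Flatness says that they all agree.
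\end{proof}

\subsection{The spectrum has measure zero}

\begin{lemma}\label{uniform}
For every positive integer $a$ and all large $n$, every $w\in\lang_n(K)$ and every Lipschitz function $h$ satisfy
$$
\Big|\int h\,d\nu_w-\int h\,d\nu\Big|\le\Lip(h)\,(\log n)^{-a}.
$$
\end{lemma}
\begin{proof}
Take $N=\ell(n)$, as defined in (\ref{ell}), so that $p_K(N)\le\sqrt n$. Extend $w$ to the right to a word of $K$ of length $n+N-1$. This is a path of length $n$ in $G_N(K)$, and can be closed by adding at most $\sqrt n$ edges. We obtain a closed path $\gamma$ of length $q\in[n,n+\sqrt n]$, whose periodic block $w'$ begins with $w$.

By eigenvalue interlacing, the distribution functions of $\nu_w$ and $\nu_{w'}$ differ by at most $2/\sqrt n$. Those of $\nu_{w'}$ and $\nu_\gamma$ differ by at most $2/q$, since separating consecutive periods is a perturbation of rank two per period. Hence
$$
\Big|\int h\,d\nu_w-\int h\,d\nu_\gamma\Big|\le C\Lip(h)/\sqrt n.
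$$
By Jackson's theorem, $h$ is within $C\Lip(h)/R$ of a polynomial of degree at most $R$ on $[-1,m+2]$. So Lemma \ref{moments} gives, for any fixed $a'$ and large $n$,
$$
\Big|\int h\,d\nu_\gamma-\int h\,d\nu\Big|\le C\Lip(h)(\log N)^{-a'}.
$$
Since $\log N\sim(\frac12\log n)^{1/b}$, it suffices to take $a'=b(a+1)$.
\end{proof}

\begin{prop}\label{null}
The spectrum $\Sigma$ has zero Lebesgue measure.
\end{prop}
\begin{proof}
Put $\epsilon_n=1/(n^3\Lambda(n))$. Almost every $E$ has the following three properties:
\begin{itemize}
\item[(i)] $\lambda(E):=\int\log|E-s|\,d\nu(s)>0$;
\item[(ii)] there is $C_E$ with $\nu[E-\eta,E+\eta]\le C_E\eta$ for all $\eta>0$;
\item[(iii)] for all large $n$ and all $w\in\lang_n(K)$, no eigenvalue of $H_w$ is within $\epsilon_n$ of $E$.
\end{itemize}
Here (i) is (S2), and (ii) follows from Lebesgue's differentiation theorem. Property (iii) follows from the Borel--Cantelli lemma, since at most $n\Lambda(n)$ eigenvalues are involved for each large $n$.

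Fix such an $E$, let $n$ be large, and let $w\in\lang_n(K)$. Put $\eta=(\log n)^{-b-1}$ and $h(s)=\log\max\{|E-s|,\eta\}$, so that $\Lip(h)=1/\eta$. Apply Lemma \ref{uniform} with $a=2b+2$, first to $h$, and then to a piecewise linear function which equals $1$ on $[E-\eta,E+\eta]$ and vanishes outside $[E-2\eta,E+2\eta]$. This gives
$$
\int h\,d\nu_w\ge\lambda(E)-\eta,\qquad\nu_w[E-\eta,E+\eta]\le(2C_E+1)\eta.
$$
Using (iii), and $\log(1/\epsilon_n)\le4(\log n)^b$, we obtain
\begin{align*}
\frac1n\log|\det(E-H_w)|
&\ge\int h\,d\nu_w-\nu_w[E-\eta,E+\eta]\log\frac1{\epsilon_n}\\
&\ge\lambda(E)-\eta-\frac{4(2C_E+1)}{\log n}.
\end{align*}
So $\|M_E(w)\|\ge e^{n\lambda(E)/2}$ for all large $n$ and all $w\in\lang_n(K)$. By (S3), $E\notin\Sigma$.
\end{proof}

\subsection{Gap labels}

\begin{prop}\label{labels}
Suppose $Q_N=Q$ for all large $N$. If $E\notin\Sigma$ then $Q\,\nu(-\infty,E]\in\Z$.
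\end{prop}
\begin{proof}
Let $2\kappa=\operatorname{dist}(E,\Sigma)$. Let $\gamma$ be a simple cycle in $G_N(K)$, and let $y$ be the periodic sequence it spells. We first show that if $N$ is large then $H_y$ has no spectrum in $(E-\kappa,E+\kappa)$.

Choose a tent-shaped function $\xi$ on $\Z$, supported on $N$ consecutive integers, with $\sum_i\xi(i)^2=1$ and $\sum_i(\xi(i+1)-\xi(i))^2\le CN^{-2}$. Let $\xi_j$, for $j\in\Z$, be its translates, acting by multiplication. On the support of $\xi_j$ the sequence $y$ agrees with a point of $K$, so
$$
\|(H_y-E)\xi_j\psi\|\ge2\kappa\|\xi_j\psi\|.
$$
Moreover $\sum_j\xi_j^2=1$, and $\sum_j\|(H_y\xi_j-\xi_jH_y)\psi\|^2\le CN^{-2}\|\psi\|^2$. The triangle inequality now gives $\|(H_y-E)\psi\|\ge(2\kappa-C/N)\|\psi\|$, as required.

Thus $\nu$ and $\nu_\gamma$ are both supported on $Y=[-1,m+2]\setminus(E-\kappa,E+\kappa)$. On $Y$, the indicator function of $(-\infty,E]$ is within $Ce^{-cR}$ of a polynomial of degree at most $R$, by the Bernstein--Walsh theorem. Take $R=\lfloor(\log N)^{b+1}\rfloor$. By Lemma \ref{moments}, for large $N$,
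\begin{equation}\label{labelclose}
\big|\nu_\gamma(-\infty,E]-\nu(-\infty,E]\big|\le Ce^{-cR}<\frac1{2\Lambda(N)^2}.
\end{equation}

By (S1), $\nu_\gamma(-\infty,E]$ is an integer multiple of $1/|\gamma|$, and $|\gamma|\le\Lambda(N)$. Two distinct fractions with denominators at most $\Lambda(N)$ differ by at least $\Lambda(N)^{-2}$. So (\ref{labelclose}) shows that $\nu_\gamma(-\infty,E]$ has one and the same value $\rho_N$ for all simple cycles $\gamma$. As $|\gamma|\rho_N\in\Z$ for each of them, $Q\rho_N\in\Z$. Finally $\rho_N\to\nu(-\infty,E]$, again by (\ref{labelclose}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatodometer}]
If $K$ has no infinite odometer factor then by Lemma \ref{odometer}, $Q_N$ is eventually equal to some $Q$. The function $E\mapsto Q\,\nu(-\infty,E]$ is continuous, since $\nu$ has no atoms. By Propositions \ref{null} and \ref{labels} it takes integer values on a dense set. It is therefore constant. This is impossible, as it takes both the values $0$ and $Q$.
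\end{proof}

\section{Proofs of the main results}\label{finalsec}

\begin{proof}[Proof of Theorem \ref{rays}]
Let $Z$ be given by Theorem \ref{flat}, so that $K$ is flat. A finite minimal subshift is a periodic orbit, so part (b) follows from Theorem \ref{flatodometer}.

For (a), let $u=u_1\cdots u_k$ with $k\le d$. Evaluate $g_k$ at the tuple
$$
B_j=\sum_{i\,:\,u_i=j}\e_{i+1}\e_i^T,
$$
where $\e_{k+1}$ is to be read as $\e_1$. If $u$ occurs $n_u(w)$ times in $w$ then $A(w)_{11}=1+n_u(w)t^k+O(t^{k+1})$. By (\ref{telescope}), $g_k(w)$ equals $k$ if $w$ ends in $u$, and $0$ otherwise. Flatness therefore provides an $N$ such that $u$ has the same frequency $\rho$, necessarily rational, along every closed path in $G_N(K)$. A long word of $K$ is a path in this graph, and decomposes into simple cycles together with a boundedly many further edges. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
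Let $\mathfrak X$ be the set of tuples which have a strictly invariant standard cone, and a maximizing subshift of quasi-polynomial complexity which is not flat. This set is Lebesgue measurable, being the projection of a Borel set of pairs $(\A,K)$. Indeed minimality, (\ref{qp}) and flatness are Borel conditions on the language of $K$, and $K$ carries a maximizing measure precisely when
$$
\lim_{n\to\infty}\ \max_{w\in\lang_n(K)}\|A(w)\|^{1/n}=r(\A).
$$

By Lemma \ref{dioph} and Theorem \ref{flat}, for almost every $\B$ the set $\{t>0:\A(t)\in\mathfrak X\}$ is null. By Tonelli's theorem there is a $t>0$ for which $\{\B:\A(t)\in\mathfrak X\}$ is null. For this $t$ the map $\B\mapsto\A(t)$ is an affine bijection, so $\mathfrak X$ is null.

Any cone becomes standard after a rational change of basis: choose a rational vector in its interior, and a rational functional which is positive on its non-zero vectors. Simultaneous conjugation preserves both maximizing subshifts and null sets. So outside a countable union of null sets, every maximizing subshift of quasi-polynomial complexity for a tuple in $\pp$ is flat. Theorem \ref{flatodometer} completes the proof.
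\end{proof}

Corollary \ref{maincor} follows, since an infinite odometer factor provides infinitely many roots of unity as continuous eigenvalues.

\begin{thebibliography}{99}

\bibitem{bar} N. E. Barabanov, On the Lyapunov exponent of discrete inclusions I, {\it Automat. Remote Control}, {\bf 49} (1988), 152--157.

\bibitem{bc} V. Berth\'e \& P. Cecchi Bernales, Balancedness and coboundaries in symbolic systems, {\it Theoret. Comput. Sci.}, {\bf 777} (2019), 93--110.

\bibitem{bir} G. Birkhoff, Extensions of Jentzsch's theorem, {\it Trans. Amer. Math. Soc.}, {\bf 85} (1957), 219--227.

\bibitem{btv} V. D. Blondel, J. Theys \& A. A. Vladimirov, An elementary counterexample to the finiteness conjecture, {\it SIAM J. Matrix Anal. Appl.}, {\bf 24} (2003), 963--970.

\bibitem{bl} J. Bochi \& P. Laskawiec, Spectrum maximizing products are not generically unique, arXiv:2301.12574.

\bibitem{br} J. Bochi \& M. Rams, The entropy of Lyapunov-optimizing measures of some matrix cocycles, arXiv:1312.6718.

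\bibitem{bou} T. Bousch, Le poisson n'a pas d'ar\^etes, {\it Ann. Inst. H. Poincar\'e Probab. Statist.}, {\bf 36} (2000), 489--508.

\bibitem{bm} T. Bousch \& J. Mairesse, Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture, {\it J. Amer. Math. Soc.}, {\bf 15} (2002), 77--111.

\bibitem{bq} X. Bressaud \& A. Quas, Rate of approximation of minimizing measures, {\it Nonlinearity}, {\bf 20} (2007), 845--853.

\bibitem{con} G. Contreras, Ground states are generically a periodic orbit, {\it Invent. Math.}, {\bf 205} (2016), 383--412.

\bibitem{df} D. Damanik \& J. Fillman, {\it One-dimensional ergodic Schr\"odinger operators}, vols.~I and II, Graduate Studies in Mathematics, American Mathematical Society.

\bibitem{dl} D. Damanik \& D. Lenz, A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem, {\it Duke Math. J.}, {\bf 133} (2006), 95--123.

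\bibitem{gus} D. Gusfield, {\it Sensitivity analysis for combinatorial optimization}, Ph.D. thesis, University of California, Berkeley, 1980.

\bibitem{hms} K. G. Hare, I. D. Morris \& N. Sidorov, Extremal sequences of polynomial complexity, arXiv:1201.6236.

\bibitem{hmst} K. G. Hare, I. D. Morris, N. Sidorov \& J. Theys, An explicit counterexample to the Lagarias--Wang finiteness conjecture, {\it Adv. Math.}, {\bf 226} (2011), 4667--4701.

\bibitem{jp} O. Jenkinson \& M. Pollicott, Joint spectral radius, Sturmian measures, and the finiteness conjecture, {\it Ergodic Theory Dynam. Systems}, {\bf 38} (2018), 3062--3100.

\bibitem{joh} R. A. Johnson, Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients, {\it J. Differential Equations}, {\bf 61} (1986), 54--78.

\bibitem{kot} S. Kotani, Jacobi matrices with random potentials taking finitely many values, {\it Rev. Math. Phys.}, {\bf 1} (1989), 129--133.

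\bibitem{koz} V. S. Kozyakin, A dynamical systems construction of a counterexample to the finiteness conjecture, {\it Proc. 44th IEEE Conference on Decision and Control} (2005), 2338--2343.

\bibitem{lw} J. C. Lagarias \& Y. Wang, The finiteness conjecture for the generalized spectral radius of a set of matrices, {\it Linear Algebra Appl.}, {\bf 214} (1995), 17--42.

\bibitem{mae} M. Maesumi, Optimal norms and the computation of joint spectral radius of matrices, {\it Linear Algebra Appl.}, {\bf 428} (2008), 2324--2338.

\bibitem{ms} I. D. Morris \& N. Sidorov, On a devil's staircase associated to the joint spectral radii of a family of pairs of matrices, {\it J. Eur. Math. Soc.}, {\bf 15} (2013), 1747--1782.

\bibitem{rs} G.-C. Rota \& G. Strang, A note on the joint spectral radius, {\it Indag. Math.}, {\bf 22} (1960), 379--381.

\bibitem{sun} B. Sun, Survivor sets with a time-dependent forbidden word, arXiv:2612.37324.

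\bibitem{zha} Z. Zhang, Uniform hyperbolicity and its relation with spectral analysis of 1D discrete Schr\"odinger operators, {\it J. Spectr. Theory}, {\bf 10} (2020), 1471--1517.

\end{thebibliography}
\end{document}
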